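\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:dim}}
\newtheorem*{thmB}{Theorem~\ref{thm:gap}}
\newtheorem*{thmC}{Theorem~\ref{thm:count}}

\newcommand{\defn}{\textbf}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Co}{\mathrm{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spann}[1]{\langle #1\rangle}

\title[Sharp bounds for the restricted isomorphism problem]
{Sharp bounds for restricted Lie algebras\texorpdfstring{\\}{ }with isomorphic
restricted enveloping algebras}
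\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $p>0$. We measure how much a
$p$-nilpotent restricted Lie algebra of dimension $n$ over $F$ can vary while
its restricted enveloping algebra stays fixed. Non-isomorphic pairs exist if
and only if $n\ge4$, except over perfect fields of characteristic two, where
the condition is $n\ge5$. For every $n$ and $F$ we find all possible
differences between the dimensions of the two derived subalgebras; the largest
is $n-\sqrt{2n}+O(1)$. Over $\Fq$, the largest number of such Lie algebras
sharing one restricted enveloping algebra is
$q^{\frac{2}{27}n^3-\frac59n^2+O(n)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modular isomorphism problem asks if a finite $p$-group can be recovered
from its group algebra over a field of characteristic $p$. For $p=2$,
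Garc\'ia-Lucas, Margolis and del~R\'io~\cite{GLMdR} showed that it cannot. The
corresponding question for Lie algebras, discussed in Usefi's
survey~\cite{UsefiSurvey}, concerns the restricted enveloping algebra $u(L)$.
\begin{description}
\item[Restricted Isomorphism Problem]
Does the associative $F$-algebra $u(L)$ determine the restricted Lie algebra
$L$ up to isomorphism?
\end{description}
The analogues of finite $p$-groups are the finite-dimensional $p$-nilpotent
algebras, and we consider only these.

The first results were positive. Usefi showed that $u(L)$ determines the graded
algebra $\gr L$ and, over a perfect field, the quotient
$L/({L'}^p+\gamma_3(L))$, as well as $L$ itself if it is abelian or
metacyclic~\cite{UsefiPAMS,UsefiPacific}. Recently
Garc\'ia-Mart\'inez~\cite{GM} gave a negative answer over every field of
characteristic $p$. In each dimension $n\ge p+5$ he constructed $p$-nilpotent
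algebras $L$ and $H$ with $u(L)\cong u(H)$, $\dim L'=p$ and $\dim H'=p+1$.

That theorem has three numerical features: the dimension is at least $p+5$,
the derived subalgebras differ in dimension by one, and two Lie algebras share
an enveloping algebra. Our purpose is to replace each of them by a sharp
statement. We start with the dimension.

\begin{thmA}
Let $F$ be a field of characteristic $p>0$. Put $n_0=5$ if $F$ is perfect of
characteristic two, and $n_0=4$ otherwise. There are non-isomorphic
$p$-nilpotent restricted Lie algebras $L,H$ of dimension $n$ over $F$ with
$u(L)\cong u(H)$ if and only if $n\ge n_0$.
\end{thmA}

Let $\nu(n)$ be the least $k\ge0$ with $\binom{k+1}{2}\ge n$; this is the
integer nearest to $\sqrt{2n}$. For $n\ge3$ put
\[
g_p(n)\coloneqq
\begin{cases}
n-3&\text{if $p$ is odd and $n\in\{4,5\}$,}\\
n-1-\nu(n)&\text{otherwise.}
\end{cases}
\]

\begin{thmB}
Let $F$ be a field of characteristic $p>0$, let $n\ge3$ and let $\delta$ be an
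integer. There are $p$-nilpotent restricted Lie algebras $L,H$ of dimension $n$
over $F$ with
\[
u(L)\cong u(H),\qquad \dim H'-\dim L'=\delta
\]
if and only if $|\delta|\le g_p(n)$.
\end{thmB}

For an $\Fq$-algebra $A$, count the isomorphism classes of $p$-nilpotent
restricted Lie algebras $L$ of dimension $n$ over $\Fq$ with $u(L)\cong A$. Let
$f_q(n)$ be the maximum of this number over all $A$.

\begin{thmC}
For every prime power $q$, with an absolute implied constant,
\[
\log_q f_q(n)=\tfrac{2}{27}n^3-\tfrac59n^2+O(n).
\]
\end{thmC}

For comparison, the total number of groups of order $p^n$ is
$p^{\frac{2}{27}n^3-\frac49n^2+O(n)}$, by work of Higman~\cite{Higman},
Sims~\cite{Sims}, and Li and Qiao~\cite{LiQiao}. Thus the leading term that
counts all $p$-groups is already reached by the Lie algebras belonging to a
single enveloping algebra. Over an infinite field, one algebra can belong to
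infinitely many Lie algebras of any given dimension $n\ge7$
(Corollary~\ref{cor:infinite}).

Nearly all our examples come from one observation. If the brackets of $H$ are
linear combinations of $z,z^{[p]},z^{[p]^2},\dots$ for a central element $z$,
then in $u(H)$ they are all multiples of $z$. They therefore form a single
alternating form over the local ring $F[z]$, and a symplectic basis for this
form removes the higher powers of $z$.

After the preliminaries, Section~\ref{sec:two} carries out this construction.
Section~\ref{sec:small} deals with small dimensions and proves
Theorem~\ref{thm:dim}. The upper bound of Theorem~\ref{thm:gap} is obtained
from restricted cohomology in Section~\ref{sec:gap}. In Section~\ref{sec:count}
we prove Theorem~\ref{thm:count} by adapting the methods of Higman and Sims.
Section~\ref{sec:concl} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

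We fix a field $F$ of characteristic $p>0$. Lie algebras are
finite-dimensional, and angle brackets denote linear span. For a subset $S$ of
a restricted Lie algebra we write $S^{[p]}$ for the \emph{span} of the $p$-th
powers of its elements. We write $\mathfrak h$ for the Heisenberg Lie algebra
of dimension three, and $F^k$ for the abelian Lie algebra of dimension $k$.

We use the following standard facts~\cite{Jacobson,SF}. By \defn{Jacobson's
formula}, $(x+y)^{[p]}-x^{[p]}-y^{[p]}$ is a linear combination of brackets of
length $p$ in $x$ and $y$. It equals $[x,y]$ for $p=2$ and
$[x,[x,y]]+[y,[y,x]]$ for $p=3$. The formula also applies to $p$-th powers in
associative algebras. By \defn{Jacobson's theorem}, a $p$-map may be prescribed
on a basis subject only to $\ad(e^{[p]})=(\ad e)^p$, and it is then unique. If
$K$ is a Lie subalgebra, the restricted subalgebra $K_p$ that it generates
satisfies $(K_p)'=K'$. The ordered monomials in a basis of $\g$ with exponents
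less than $p$ form a basis of $u(\g)$ (the PBW theorem). A homomorphism defined
on $u(\g)$ amounts to a choice of images for a basis of $\g$ that satisfy its
bracket and $p$-power relations.

Now let $\g$ be \defn{$p$-nilpotent}, that is, every element is killed by an
iterate of the $p$-map. Then $\g$ is nilpotent, and so is the augmentation
ideal $\omega=\omega(\g)$ of $A=u(\g)$~\cite{RileyShalev}. Hence $\omega$ is
the radical of $A$. Put $D_i(\g)=\g\cap\omega^i$. Then
$D_2(\g)=\g'+\g^{[p]}$ and
\[
V\coloneqq\omega/\omega^2\cong\g/D_2(\g).
\]
Elements of $\omega$ that span $V$ generate $A$; if they lie in $\g$, they also
generate $\g$ as a restricted Lie algebra. Comparing dimensions, we obtain the
following criterion.

\begin{lemma}\label{lem:iso}
Let $L,H$ be $p$-nilpotent of the same dimension. A homomorphism
$u(L)\to u(H)$ whose image contains elements of $\omega(H)$ spanning
$\omega(H)/\omega(H)^2$ is an isomorphism.
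\end{lemma}

We need three facts from~\cite[Section~2]{UsefiPacific}. Over any field,
$u(\g)$ determines the restricted Lie algebra
$\gr\g=\bigoplus_iD_i(\g)/D_{i+1}(\g)$. Over a perfect field, an abelian
$p$-nilpotent algebra is a direct sum of cyclic ones, and it is determined by
its restricted enveloping algebra. We call $\g$ \defn{graded} if it has a
grading with $[\g_i,\g_j]\subseteq\g_{i+j}$ and $\g_i^{[p]}\subseteq\g_{pi}$
such that $\g_1$ generates $\g$. In that case $\g\cong\gr\g$.

Let $J$ be the ideal of $A$ generated by all commutators, and set
\[
I=I(\g)\coloneqq(\g')_p,\qquad \Phi=\Phi(\g)\coloneqq[\g,I]+I^{[p]},\qquad
T\coloneqq J/(\omega J+J\omega).
\]
The commutator induces an alternating map $\kappa\colon V\times V\to T$ whose
values span $T$. The triple $(V,T,\kappa)$ depends only on $A$. The next lemma
is essentially in~\cite[Section~3]{UsefiPacific}.

\begin{lemma}\label{lem:T}
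We have $J=IA$ and $\dim A/J=p^{\dim\g/I}$. The inclusion $I\subseteq J$
induces isomorphisms $I/D_2(I)\cong J/J\omega$ and $I/\Phi\cong T$.
\end{lemma}

\begin{proof}
Clearly $I\subseteq J$, and $A/IA=u(\g/I)$ is commutative. This gives the first
sentence. Let $\mu$ run over the PBW monomials in a basis of a complement of
$I$. Then $J=\bigoplus_\mu\omega(I)\mu$ and
$J\omega=\omega(I)\omega=\omega(I)^2\oplus\bigoplus_{\mu\ne1}\omega(I)\mu$, so
$J/J\omega\cong\omega(I)/\omega(I)^2\cong I/D_2(I)$. Finally,
$\omega J+J\omega=[\g,I]+J\omega$ and $\Phi=[\g,I]+D_2(I)$.
\end{proof}

\section{Class two}\label{sec:two}

Fix $d\ge2$ and $r\ge1$, and put $h=\lfloor d/2\rfloor$. Let $Z$ be the abelian
restricted Lie algebra with basis $z=z_0,z_1,\dots,z_{r-1}$ and $p$-map
$z_j^{[p]}=z_{j+1}$, where $z_r=0$. Let $\Omega$ be the alternating $d\times d$
matrix with $\Omega_{2i-1,2i}=1$ for $1\le i\le h$ and with zeros elsewhere
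above the diagonal. Call an alternating $d\times d$ matrix $\beta$ with entries
in $Z$ \defn{admissible} if $\beta\equiv z\Omega$ modulo $Z^{[p]}$.

For such a matrix let $H_\beta=\spann{x_1,\dots,x_d}\oplus Z$, where $Z$ is
central and
\[
[x_i,x_j]=\beta_{ij},\qquad x_i^{[p]}=0\ \ (i\le2h),\qquad
x_d^{[p]}=z\ \text{ if $d$ is odd}.
\]
Jacobson's theorem applies because $H_\beta$ has class two. The $p$-map takes
values in $Z$, so $H_\beta$ is $p$-nilpotent. It has dimension $d+r$ and is
generated by $x_1,\dots,x_d$. We write $L_{d,r}\coloneqq H_{z\Omega}$, so that
$\dim L_{d,r}'=1$.

\begin{theorem}\label{thm:darboux}
For every admissible $\beta$ we have $u(H_\beta)\cong u(L_{d,r})$.
\end{theorem}

\begin{proof}
The central subalgebra $R=F[z]$ of $u(H_\beta)$ is local with nilpotent maximal
ideal $zR$. Since $z_j=z\cdot z^{p^j-1}$, we can write $\beta=zB$ for an
alternating matrix $B$ over $R$ with $B\equiv\Omega$ modulo $z$. Regard $B$ as
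a form on $R^d$, and put $\iota(a)=\sum a_ix_i$ for $a\in R^d$. Let
$\varepsilon=d-2h$. By Jacobson's formula,
\[
[\iota(a),\iota(b)]=zB(a,b),\qquad \iota(a)^p=zQ(a),\qquad
Q(a)\coloneqq
\begin{cases}
\varepsilon a_d^p&(p\text{ odd}),\\
\varepsilon a_d^2+\sum_{i<j}B_{ij}a_ia_j&(p=2).
\end{cases}
\]
For $p=2$ we have $Q(a+\lambda b)=Q(a)+\lambda B(a,b)+\lambda^2Q(b)$.

We claim that $R^d$ has a basis $e_1,\dots,e_d$, congruent to the standard one
modulo $z$, such that $B(e_i,e_j)=\Omega_{ij}$ and $Q(e_i)=0$ for $i\le2h$.
Start with the standard basis and make the following changes, all of which are
trivial modulo $z$.
\begin{enumerate}
\item If $p=2$, replace $e_1$ by $e_1+\lambda e_2$, where $\lambda\in zR$
satisfies $Q(e_1)+\lambda B(e_1,e_2)+\lambda^2Q(e_2)=0$. Hensel's lemma
provides $\lambda$, since $Q(e_1)\in zR$ and $B(e_1,e_2)$ is a unit.
\item Rescale $e_2$ so that $B(e_1,e_2)=1$. If $p=2$, then replace $e_2$ by
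$e_2+Q(e_2)e_1$, which makes $Q(e_2)=0$.
\item Project the remaining basis vectors onto the orthogonal complement of
$Re_1+Re_2$.
\end{enumerate}
Repeat this with $e_3,e_4$, and so on. For odd $p$ the condition on $Q$ is
automatic, because $e_1,\dots,e_{2h}$ stay in the span of the first $2h$
standard vectors. This proves the claim.

Let $\theta=1$ if $d$ is even and $\theta=Q(e_d)$ if $d$ is odd. In both cases
$\theta\equiv1$ modulo $z$. Put
\[
\zeta\coloneqq\theta z,\qquad X_i\coloneqq\iota(e_i)\ \ (i\text{ odd}),\qquad
X_i\coloneqq\theta\,\iota(e_i)\ \ (i\text{ even}).
\]
Then $\zeta$ is central, $\zeta^{p^r}=0$ and $[X_i,X_j]=\Omega_{ij}\zeta$.
Also $X_i^p=0$ for $i\le2h$, and $X_d^p=\zeta$ if $d$ is odd. So
$x_i\mapsto X_i$, $z_j\mapsto\zeta^{p^j}$ defines a homomorphism
$u(L_{d,r})\to u(H_\beta)$. As $X_i\equiv x_i$ modulo $\omega^2$, it is an
isomorphism by Lemma~\ref{lem:iso}.
\end{proof}

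\begin{corollary}\label{cor:derived}
Let $n\ge3$ and $1\le b\le n-\nu(n)$. There are $p$-nilpotent algebras $L,H$ of
dimension $n$ and class two with $u(L)\cong u(H)$, $\dim L'=1$ and $\dim H'=b$.
\end{corollary}

\begin{proof}
Take $d=\nu(n)$ and $r=n-d$, so that $b\le r\le\binom d2$. Form $\beta$ from
$z\Omega$ by adding $z_1,\dots,z_{b-1}$ to $b-1$ distinct entries above the
diagonal other than the $(1,2)$ entry, and completing to an alternating matrix.
Then $H_\beta'=\spann{z_0,\dots,z_{b-1}}$.
\end{proof}

\begin{corollary}\label{cor:infinite}
If $F$ is infinite and $n\ge7$, there are $|F|$ pairwise non-isomorphic
$p$-nilpotent restricted Lie algebras of dimension $n$ with the same restricted
enveloping algebra.
\end{corollary}

\begin{proof}
Take $d=4$ and $r=n-4$. For $\lambda\in F$ let $H(\lambda)=H_\beta$, where the
nonzero entries of $\beta$ above the diagonal are $\beta_{12}=z_0$ and
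$\beta_{34}=z_0+z_1+\lambda z_2$. The only one-dimensional subspaces of the
form $[x,H(\lambda)]$ are $F\beta_{12}$ and $F\beta_{34}$. Hence an isomorphism
$H(\lambda)\to H(\mu)$ either respects the order of these two lines or reverses
it. In the first case $z_j\mapsto\alpha^{p^j}z_j$ for some $\alpha\ne0$, and
the second line gives $\alpha^p=\alpha$ and then $\lambda=\mu$. A composite of
two reversing isomorphisms respects the order. So each isomorphism class
contains at most two of the $H(\lambda)$.
\end{proof}

\section{Small dimensions}\label{sec:small}

Corollary~\ref{cor:derived} gives counterexamples in all dimensions $n\ge5$.
Two more constructions are needed in dimension four. Both take place in
$u(L_{2,r})$, where we write $x=x_1$ and $y=x_2$. Thus $z=[x,y]$ is central and
$x^p=y^p=z^{p^r}=0$.

For odd $p$ and $r\in\{2,3\}$, let $K_r$ have basis $x,y,z_0,\dots,z_{r-1}$,
with the same $p$-map on the basis as $L_{2,r}$, and with brackets
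\[
[x,y]=z_0,\qquad[x,z_0]=z_1,\qquad[y,z_0]=z_2,
\]
where $z_r=0$ and $z_j$ is central for $j\ge1$. This is a Lie algebra of class
three, so $(\ad e)^p=0$ for all $e$ and Jacobson's theorem applies. The $p$-map
takes values in $\spann{z_0,\dots,z_{r-1}}$, so $K_r$ is $p$-nilpotent. The
correction term $2^{-1}y^2z^{p-2}$ below is modelled on the one used
in~\cite[Section~4]{GM}.

\begin{proposition}\label{prop:odd}
For odd $p$ and $r\in\{2,3\}$ we have $u(K_r)\cong u(L_{2,r})$, while
$\dim K_r'=r$ and $\dim L_{2,r}'=1$.
\end{proposition}

\begin{proof}
In $u(L_{2,r})$ put
\[
Y_0\coloneqq y+2^{-1}y^2z^{p-2},\qquad \zeta\coloneqq[x,Y_0]=z+yz^{p-1},\qquad
\lambda\coloneqq z^{p^2-p}.
\]
Then $Y_0^p=0$, $\zeta^p=z^p$, $[Y_0,\zeta]=0$ and $[x,\zeta]=z^p$. Brackets of
length three in $Y_0$ and $\lambda x$ are therefore central. By Jacobson's
formula, $(Y_0+\lambda x)^p$ is $0$ for $p\ge5$ and is
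$\lambda^2z^3=z^{15}$ for $p=3$. Let $Y=Y_0+\lambda x$ if $p\ge5$ and
$Y=Y_0+\lambda x-z^5$ if $p=3$. Then
\[
Y^p=0,\qquad[x,Y]=\zeta,\qquad[x,\zeta]=\zeta^p,\qquad[Y,\zeta]=\zeta^{p^2},
\qquad\zeta^{p^r}=0,
\]
and $\zeta^p$ is central. So $x\mapsto x$, $y\mapsto Y$,
$z_j\mapsto\zeta^{p^j}$ defines a homomorphism $u(K_r)\to u(L_{2,r})$. Since
$Y\equiv y$ modulo $\omega^2$, Lemma~\ref{lem:iso} applies.
\end{proof}

\begin{proposition}\label{prop:imperfect}
Let $p=2$ and suppose that $\lambda\in F$ is not a square. Let $H$ be obtained
from $L_{2,2}$ by replacing $x^{[2]}=0$ with $x^{[2]}=\lambda z_1$. Then
$u(H)\cong u(L_{2,2})$ but $H\not\cong L_{2,2}$.
\end{proposition}

\begin{proof}
In $u(L_{2,2})$ the element $X=x+\lambda zy$ satisfies $[X,y]=z$ and
$X^2=\lambda z^2$. By Lemma~\ref{lem:iso}, sending $x$ to $X$ and fixing
$y,z_0,z_1$ gives an isomorphism $u(H)\to u(L_{2,2})$. In $H$ we have
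\[
(a_1x+a_2y+a_3z_0+a_4z_1)^{[2]}=a_1a_2z_0+(a_1^2\lambda+a_3^2)z_1,
\]
which vanishes only if $a_1=a_3=0$. So the elements of $H$ with square zero
commute with each other. In $L_{2,2}$ they do not.
\end{proof}

\begin{lemma}\label{lem:three}
A $p$-nilpotent algebra $L$ of dimension at most three is determined by $u(L)$.
\end{lemma}

\begin{proof}
The algebra $u(L)$ determines $\dim L$ and whether $L$ is abelian. Suppose that
$L$ is abelian. If the $p$-map vanishes on $L^{[p]}$, then $L$ is graded, with
$L^{[p]}$ in degree $p$. Otherwise $L$ has a basis $x,x^{[p]},x^{[p]^2}$ and is
again graded. In both cases $L\cong\gr L$, which is determined.

If $L$ is not abelian, it is $\mathfrak h$ as a Lie algebra, and its $p$-map
takes values in the centre $L'$ and vanishes there. For $p=2$ it is graded. For
odd $p$, Lemma~\ref{lem:T} identifies $L$ with $V\oplus T$, with bracket
$\kappa$ and with $p$-map given by a semilinear map $\pi\colon V\to T$. We
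recover $\pi$ from $A=u(L)$. Since $A/J\cong F[x,y]/(x^p,y^p)$, we have
$a^p\in J$ for all $a\in\omega$. Modulo $\omega J+J\omega$, commutators are
annihilated by $\omega$. So in this quotient the $p$-th power map is additive,
and $(ab)^p=a^pb^p=0$ for $a,b\in\omega$. Thus $a\mapsto a^p$ induces a map
$V\to T$, which is $\pi$.
\end{proof}

The algebras in the next lemma are classified in~\cite{SchneiderUsefi}, but a
direct argument is short.

\begin{lemma}\label{lem:four}
Over a perfect field of characteristic two, a $2$-nilpotent algebra $L$ of
dimension four is determined by $u(L)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is not abelian. As a Lie algebra it is either
$\mathfrak h\oplus F$ or filiform, with nonzero brackets $[x,y]=z$ and
$[x,z]=c$. The latter admits no $2$-map, since $(\ad x)^2y=c\notin[L,y]$. So
$L'=Fz$ is one-dimensional, the centre $Z(L)$ is two-dimensional, and
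$D_2(L)\subseteq Z(L)$.

If the $2$-map vanishes on $D_2(L)$, then $L$ is graded, with $D_2(L)$ in
degree two. If $z^{[2]}\ne0$, then $Z(L)=\spann{z,z^{[2]}}$. Take a basis $x,y$
of $L$ modulo $Z(L)$. As $F$ is perfect, we can add multiples of $z$ to $x$ and
$y$ so that $x^{[2]},y^{[2]}\in Fz$. Then $L$ is graded, with $x,y,z,z^{[2]}$
in degrees $1,1,2,4$.

In the remaining case $z^{[2]}=0$ and $x^{[2]^2}\ne0$ for some $x$. Then
$Z(L)=\spann{x^{[2]},x^{[2]^2}}$, $x\notin Z(L)$ and $Fz=Fx^{[2]^2}$. Complete
to a basis by an element $y$. Adding a multiple of $x$ to $y$, and then a
multiple of $x^{[2]}$, we arrange $y^{[2]}=0$. Rescaling $y$ gives
$[x,y]=x^{[2]^2}$. This describes a single algebra $M$, and $\gr M$ is abelian
because $M'\subseteq D_4(M)$.

Thus a non-abelian $L$ is isomorphic to $M$ if $\gr L$ is abelian, and to
$\gr L$ otherwise.
\end{proof}

\begin{theorem}\label{thm:dim}
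Put $n_0=5$ if $F$ is perfect of characteristic two, and $n_0=4$ otherwise.
There are non-isomorphic $p$-nilpotent restricted Lie algebras $L,H$ of
dimension $n$ over $F$ with $u(L)\cong u(H)$ if and only if $n\ge n_0$.
\end{theorem}

\begin{proof}
For $n\ge5$ use Corollary~\ref{cor:derived} with $b=2$. For $n=4=n_0$ use
Proposition~\ref{prop:odd} or~\ref{prop:imperfect}. Lemmas~\ref{lem:three}
and~\ref{lem:four} exclude $n<n_0$.
\end{proof}

\section{The derived subalgebra}\label{sec:gap}

Let $L$ be $p$-nilpotent and put $d=\dim L/D_2(L)$. Let $N$ be the span of $L'$
and of $d$ elements that generate $L$. This is a Lie subalgebra with $N_p=L$,
so $N'=L'$ and $\dim N/N'=d$. Cohomology is taken with trivial coefficients
$F$.

\begin{proposition}\label{prop:hoch}
If $H$ is $p$-nilpotent and $u(H)\cong u(L)$, then
$\dim H'-\dim L'\le\dim\Co^2(N)$.
\end{proposition}

\begin{proof}
Write $\Co^i_*(L)=\operatorname{Ext}^i_{u(L)}(F,F)$. These spaces depend only
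on $u(L)$, because $F$ is its only simple module. By
Hochschild~\cite{Hochschild}, $\Co^2_*(L)$ classifies the restricted central
extensions of $L$ by $F$, with zero $p$-map on $F$, and there is an exact
sequence
\[
0\to\Co^1_*(L)\to\Co^1(L)\to S\to\Co^2_*(L)\to\Co^2(L).
\]
Here $S$ is the space of $p$-semilinear maps $L\to F$, and the last arrow
forgets the $p$-map. Let $E(L)$ be the image of that arrow. The first three
spaces have dimensions $d$, $\dim L/L'$ and $\dim L$, so
\begin{equation}\label{eq:hoch}
\dim\Co^2_*(L)=d+\dim L'+\dim E(L).
\end{equation}
The same formula holds for $H$, with the same $d$. Hence
$\dim H'-\dim L'\le\dim E(L)$.

It remains to see that restriction $E(L)\to\Co^2(N)$ is injective. Let $\hat L$
be a restricted central extension of $L$ by $F$ containing a Lie subalgebra
$\hat N$ that maps isomorphically onto $N$. Then $\hat L=\hat N_p+F$, so
$\hat L'=\hat N'$ meets $F$ trivially. Any complement of $F$ containing
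$\hat L'$ now splits $\hat L$ as an extension of Lie algebras.
\end{proof}

Let $\mathfrak n$ be the five-dimensional Lie algebra with nonzero brackets
$[X,Y_1]=Z_1$ and $[X,Y_2]=Z_2$. The next lemma is due to Niroomand and
Russo~\cite{NR} and Niroomand~\cite{Niroomand}. We include a proof valid over
every field.

\begin{lemma}\label{lem:schur}
A non-abelian nilpotent Lie algebra $N$ of dimension $m$ satisfies
$\dim\Co^2(N)\le\binom{m-1}2+1$. If $\dim\Co^2(N)\ge\binom{m-1}2$, then
$N\cong\mathfrak h\oplus F^{m-3}$ or $N\cong\mathfrak n$.
\end{lemma}

\begin{proof}
Put $a=\dim N'$ and $d=m-a$. Let $\rho(N)$ be the rank of the map
\[
\partial\colon\Lambda^3N\to\Lambda^2N,\qquad
u\wedge v\wedge w\mapsto[u,v]\wedge w+[v,w]\wedge u+[w,u]\wedge v .
\]
Then $\dim\Co^2(N)=\binom m2-a-\rho(N)=\binom{m-1}2+d-1-\rho(N)$. We must show
that $\rho(N)\ge d-2$, and that $\rho(N)\ge d$ outside the listed cases.

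Suppose $a=1$. If $[u,v]=z\ne0$ and $w$ commutes with $u$ and $v$, then
$\partial(u\wedge v\wedge w)=z\wedge w$. This gives $\rho(N)\ge d-2$. If the
bracket has rank at least four as an alternating form, two commuting pairs
$u,v$ give $\rho(N)\ge d$. Otherwise $N\cong\mathfrak h\oplus F^{m-3}$.

Suppose $a\ge2$, and let $0\ne t\in N'$ be central. The image of $\partial$ maps
onto the corresponding image for $N/Ft$. The kernel of this map is
$\operatorname{im}\partial\cap(N\wedge t)$, and it contains $N'\wedge t$. Hence
$\rho(N)\ge\rho(N/Ft)+a-1$. By induction $\rho(N)\ge d-2+\binom a2$, which
leaves only the case $a=2$, $\rho(N)=d-1$. In that case, for every $t$ as
above,
\[
N/Ft\cong\mathfrak h\oplus F^{d-2},\qquad
\operatorname{im}\partial\cap(N\wedge t)=N'\wedge t .
\]
If $N$ has class three, then $t$ spans $\gamma_3(N)$. Choose generators
$x,y,w_1,\dots,w_{d-2}$ with the $w_i$ central modulo $t$, and put $z=[x,y]$.
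The Jacobi identity gives $[z,w_i]=0$, so $z$ fails to commute with $x$ or with
$y$. Then $\partial(x\wedge y\wedge z)=[y,z]\wedge x+[z,x]\wedge y$ lies in
$N\wedge t$ but not in $N'\wedge t$, a contradiction.

So $N$ has class two, and its bracket is a two-dimensional space of alternating
forms whose nonzero members all have rank two. Two independent members then
share a linear factor, so $N\cong\mathfrak n\oplus F^{d-3}$. A central element
$w\notin N'$ would put $t\wedge w$ in the image of $\partial$. Hence $d=3$.
\end{proof}

We now examine the two exceptional cases.

\begin{lemma}\label{lem:exc}
Let $H$ be $p$-nilpotent with $u(H)\cong u(L)$.
\begin{enumerate}
\item Suppose that $N\cong\mathfrak h\oplus F^{d-2}$, $D_2(H)=H'$ and
$\dim H'>\binom d2$. Then $p$ is odd, $d=2$ and $\dim H'\le3$.
\item If $N\cong\mathfrak n$, then $\dim H'\le7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $u(L)=u(H)=A$. In both cases $L'$ is central in $L$, so
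$\omega J=J\omega$. With $I=I(H)$, Lemma~\ref{lem:T} gives
$[H,I]\subseteq D_2(I)$. For $v\in I$ and $w\in H$ it follows that
\[
[v^{[p]},w]=(\ad v)^{p-1}[v,w]\in[I,D_2(I)]\subseteq[I,I'].
\]
Therefore $I'=[H',H']\subseteq[H,[H,I]]\subseteq[H,D_2(I)]\subseteq[H,I']$, and
$I'=0$ by nilpotency. Consequently $C\coloneqq I^{[p]}=\Phi(H)$ is central in
$H$, and $I/C\cong J/J\omega=T$.

We denote generators of $N$ by capital letters, and choose generators of $H$,
denoted by the corresponding small letters, that are congruent to them modulo
$\omega^2$. If two generators of $N$ commute, the bracket of the corresponding
generators of $H$ lies in $C$. Brackets of length three in $H$ lie in $C$, so
$H'$ is spanned by the brackets of length two and three in the generators.

(1) Take generators $X,Y,W_1,\dots,W_{d-2}$ of $N$ with the $W_i$ central. Put
$z=[x,y]$, $c_1=[x,z]$ and $c_2=[y,z]$. Then $I=Fz+C$, and $[w_i,z]=0$ by the
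Jacobi identity. So $H'$ is spanned by $c_1$, $c_2$ and the $\binom d2$
brackets of two generators. By hypothesis, the space of linear relations among
these elements has dimension at most one. In particular $(c_1,c_2)\ne(0,0)$.

Suppose $p=2$. Since $D_2(H)=H'\subseteq I$, we have $x^{[2]}\in\lambda z+C$
for some $\lambda\in F$. Then $0=[x,x^{[2]}]=\lambda c_1$ and
$c_1=[x^{[2]},y]=\lambda c_2$, which force $c_1=0$. By symmetry $c_2=0$, a
contradiction. So $p$ is odd.

Suppose $d\ge3$ and put $w=w_1$. The element $\Theta=z^2-2c_1y+2c_2x$ commutes
with $x$ and $y$. These generate $A$ together with the central elements $W_i$,
so $\Theta$ is central. From $[w,\Theta]=0$ we get
\[
c_1[w,y]=c_2[w,x].
\]
All four factors lie in $C$. As $p>2$, the PBW theorem shows that this identity
holds in the polynomial ring on $C$. If $c_1,c_2$ are linearly independent,
then $[w,x]\in Fc_1$ and $[w,y]\in Fc_2$. If not, a linear change of $x,y$
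makes $c_2=0\ne c_1$, and then $[w,y]=0$. Either way we have two independent
relations, a contradiction. So $d=2$, and $H'=\spann{z,c_1,c_2}$.

(2) Put $z_i=[x,y_i]$. The space $H'$ is spanned by $z_1$, $z_2$, $[y_1,y_2]$
and the six brackets of $z_1,z_2$ with the generators. The Jacobi identity
gives $[z_1,y_2]=[z_2,y_1]$. So if $\dim H'\ge8$, the elements
$[z_1,x],[z_2,x],[z_1,y_1],[z_2,y_1]$ of $C$ are linearly independent. In
particular $z_1,z_2$ are independent modulo $C$. Put
\[
\theta\coloneqq[z_2,x]\,z_1-[z_1,x]\,z_2,\qquad
\alpha_i\coloneqq[\theta,y_i]=[z_2,x][z_1,y_i]-[z_1,x][z_2,y_i]\in u(C).
\]
Then $[\theta,x]=0$, and $\alpha_1\ne0$ by the PBW theorem. The $\alpha_i$ are
central, so $[\theta,\omega^2]\subseteq\alpha_1\omega+\alpha_2\omega$, and hence
$[\theta,Y_i]\in\alpha_i+\alpha_1\omega+\alpha_2\omega$. The elements $Z_1$,
$Z_2$ and $Z_2Y_1-Z_1Y_2$ are central in $A$. Therefore
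\[
0=Z_2[\theta,Y_1]-Z_1[\theta,Y_2]=\alpha_1\xi_1+\alpha_2\xi_2,
\qquad \xi_1\equiv z_2,\quad\xi_2\equiv-z_1\pmod{J\omega}.
\]
Now $\xi_1,\xi_2$ are linearly independent modulo $J\omega$, which contains
$CA$. So they are part of a basis of the free module $A$ over the local ring
$u(C)$. This gives $\alpha_1=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $n\ge3$ and let $\delta$ be an integer. There are $p$-nilpotent restricted
Lie algebras $L,H$ of dimension $n$ over $F$ with $u(L)\cong u(H)$ and
$\dim H'-\dim L'=\delta$ if and only if $|\delta|\le g_p(n)$.
\end{theorem}

\begin{proof}
By symmetry we may take $\delta>0$. Corollary~\ref{cor:derived} and
Proposition~\ref{prop:odd} realise every $\delta\le g_p(n)$.

Conversely, consider a pair with $\delta>n-1-\nu(n)$. We show that $p$ is odd,
$n\in\{4,5\}$ and $\delta=n-3$. Since $H$ is not abelian, neither are $L$ and
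$N$. Put $k=n-1-\delta$ and $m=\dim N=d+\dim L'\ge3$. From $n\ge d+\dim H'$ we
get $k\ge m-1$, with equality only if $D_2(H)=H'$. From $k<\nu(n)$ we get
$\binom{k+1}2<n$, that is, $\delta\ge\binom k2$. By Proposition~\ref{prop:hoch}
and Lemma~\ref{lem:schur},
\[
\binom k2\le\delta\le\dim\Co^2(N)\le\binom{m-1}2+1<\binom m2 .
\]
Hence $k=m-1$, $D_2(H)=H'$, and $N$ is one of the exceptions in
Lemma~\ref{lem:schur}.

If $N\cong\mathfrak n$, then $\dim H'=\delta+2\ge8$, contrary to
Lemma~\ref{lem:exc}(2). So $N\cong\mathfrak h\oplus F^{d-2}$, $k=d$ and
$\dim H'=\delta+1>\binom d2$. By Lemma~\ref{lem:exc}(1), $p$ is odd, $d=2$ and
$\dim H'\in\{2,3\}$. Thus $n=\delta+3\in\{4,5\}$.
\end{proof}

\section{Finite fields}\label{sec:count}

In this section $F=\Fq$. Implied constants are absolute, apart from dependence
indicated by a subscript. Put $\mu(n)=\frac2{27}n^3-\frac59n^2$. For
$0\le d\le n$ we have
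\begin{equation}\label{eq:mu}
\binom d2(n-d-2)=\tfrac12\bigl(d-\tfrac12\bigr)^2(n-d-2)+O(n)
\le\tfrac2{27}\bigl(n-\tfrac52\bigr)^3+O(n)=\mu(n)+O(n),
\end{equation}
with equality up to $O(n)$ when $d=\frac23n+O(1)$. The lower bound is a count
in the manner of Higman~\cite{Higman}.

\begin{proposition}\label{prop:lower}
If $d$ is even and $2\le d<n$, then $\log_qf_q(n)\ge\binom d2(n-d-2)-n-1$.
\end{proposition}

\begin{proof}
Put $r=n-d$. There are $q^{\binom d2(r-1)}$ admissible matrices $\beta$, and
all the $u(H_\beta)$ are isomorphic by Theorem~\ref{thm:darboux}. The centre of
$H_\beta$ is $Z$. So an isomorphism $H_\beta\to H_{\beta'}$ induces an
automorphism of $Z$ and a linear map on the quotients by $Z$. These two maps
and $\beta$ determine $\beta'$. The first map is determined by the image of
$z$, which leaves at most $q^r$ choices. The second is a similitude of
$\Omega$, which leaves at most $q^{\binom{d+1}2+1}$ choices. The number of
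isomorphism classes is therefore at least $q$ to the power
\[
\binom d2(r-1)-\binom{d+1}2-1-r=\binom d2(r-2)-n-1.\qedhere
\]
\end{proof}

The upper bound takes two steps. The first follows Sims~\cite{Sims}, and the
next two lemmas are versions of his. It is simpler here than for groups,
because $\kappa$ is known in advance. The second step gains the quadratic term
by normalising the generators, as Li and Qiao~\cite{LiQiao} do for groups.

\begin{lemma}\label{lem:chain}
Let $\kappa\colon V\times V\to T\ne0$ be an alternating map whose values span
$T$. There are linearly independent $v_1,\dots,v_s\in V$ such that the spaces
$T_i=\spann{\kappa(v_j,v_k):j,k\le i}$ satisfy
$0=T_1\subsetneq T_2\subsetneq\dots\subsetneq T_s=T$.
\end{lemma}

\begin{proof}
Take a longest sequence for which the $T_i$ increase strictly. It is linearly
independent and has length $s\ge2$. By maximality, $\kappa(v_i,V)\subseteq T_s$
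for all $i$. Suppose that $\kappa(v,w)\notin T_s$ for some $v,w$. For some
$i<s$ we have $\kappa(v_i,v_s)\notin T_{s-1}$. So one of the elements $v'=v$,
$v'=v+v_s$ satisfies $\kappa(v_i,v')\notin T_{s-1}$. As
$\kappa(v',w)\notin T_s$, the sequence $v_1,\dots,v_{s-1},v',w$ is a longer
one, a contradiction.
\end{proof}

\begin{lemma}\label{lem:words}
Let $L$ be $p$-nilpotent, and suppose that the brackets of pairs of elements
among $x_1,\dots,x_s$ span $I$ modulo $\Phi$. Let $y_1,\dots,y_e$ be a basis of
$I$ modulo $\Phi$. Then $\Phi$ has a basis $y_{e+1},\dots,y_{e+t}$ such that,
for each $l>e$,
\begin{enumerate}
\item $y_l=[x_i,y_k]$ or $y_l=y_k^{[p]}$ for some $i\le s$ and $k<l$;
\item $[L,y_l]\subseteq\spann{y_{l+1},\dots,y_{e+t}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi_0=I$ and $\Phi_{j+1}=[L,\Phi_j]+\Phi_j^{[p]}$. These restricted
ideals decrease to zero, since $\Phi_j\subseteq\omega^{j+2}$. The Jacobi
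identity and the rule $\ad(v^{[p]})=(\ad v)^p$ give
$[I,\Phi_j]\subseteq\Phi_{j+2}$, and then $[\Phi_1,\Phi_j]\subseteq\Phi_{j+3}$.
We prove by induction on $j$ that
\[
[L,\Phi_j]\subseteq S_j\coloneqq\textstyle\sum_{i\le s}[x_i,\Phi_j]+\Phi_{j+2}.
\]
Let $v\in L$. For $j=0$ it suffices to note that
$[v,[x_i,x_k]]=[x_i,[v,x_k]]-[x_k,[v,x_i]]$. For $j\ge1$, the space $\Phi_j$ is
spanned modulo $\Phi_{j+1}$ by elements $b^{[p]}$ and $[x_i,b]$ with
$b\in\Phi_{j-1}$ and $i\le s$. We have
\[
[b^{[p]},v]=(\ad b)^{p-1}[b,v]\in\Phi_{j+2},\qquad
[v,[x_i,b]]=[x_i,[v,b]]+[[v,x_i],b].
\]
Modulo $\Phi_1$, the element $[v,x_i]$ is a combination of brackets $[x_k,x_l]$
with $k,l\le s$. Since $[[x_k,x_l],b]\in S_j$ and
$[\Phi_1,b]\subseteq\Phi_{j+2}$, the induction is complete.

By Jacobson's formula the $p$-map induces a semilinear map
$\Phi_j/\Phi_{j+1}\to\Phi_{j+1}/\Phi_{j+2}$. Hence $\Phi_{j+1}/\Phi_{j+2}$ is
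spanned by the $[x_i,y]$ and $y^{[p]}$, where $y$ runs over any basis of
$\Phi_j$ modulo $\Phi_{j+1}$. Choose the basis one layer at a time.
\end{proof}

Fix a non-commutative algebra $A$, and consider the $p$-nilpotent algebras $L$
of dimension $n$ with $u(L)\cong A$, each with a chosen isomorphism. By
Lemma~\ref{lem:T}, the numbers
\[
d=\dim V,\qquad m=\dim D_2(L)/I,\qquad e=\dim T,\qquad t=\dim\Phi
\]
depend only on $A$, and their sum is $n$. Fix $v_1,\dots,v_s$ as in
Lemma~\ref{lem:chain} and extend them to a basis of $V$. Then
$\sigma\coloneqq s-1\le\min(d,e)$. Since $\dim T_i\ge i-1$, we can fix a basis
of $T$ whose $l$-th member is $\kappa(v_j,v_k)$ with $j<k\le\min(l+1,s)$.

In each $L$ we choose a basis as follows. Lift the basis of $V$ to
$x_1,\dots,x_d$. Lift the basis of $T$ to the corresponding brackets
$y_l=[x_j,x_k]$, and add $y_{e+1},\dots,y_{e+t}$ from Lemma~\ref{lem:words}.
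Finally, as $L/I$ is abelian, we can choose a basis $x_{d+1},\dots,x_{d+m}$ of
$D_2(L)$ modulo $I$ in which each member is the $p$-th power of an earlier
$x_i$. Put
\[
C(L)\coloneqq\{y\in\Phi:[x_i,y]=0\text{ for all }i\le s\},\qquad
\psi\coloneqq\tfrac t2\bigl(d^2+2\sigma e-\sigma^2+\sigma t\bigr).
\]

\begin{proposition}\label{prop:first}
For every $c\ge0$, the algebras $L$ with $u(L)\cong A$ and
$\dim\Phi/C(L)\ge c$ fall into at most $q^{\psi+2n^2-c\binom{d-s}2}$
isomorphism classes. Moreover,
\begin{equation}\label{eq:stab}
\psi\le\tfrac2{27}n^3-\tfrac1{100}(e+m)\,n^2 .
\end{equation}
\end{proposition}

\begin{proof}
The brackets $[x_i,x_j]$ with $i,j\le d$ are prescribed modulo $\Phi$ by
$\kappa$. Record the coordinates of the following elements; on the right is a
bound for the number of free coordinates.
\[
\begin{array}{lll}
\text{(a)}&\text{the $p$-th powers of the basis vectors,}&n^2,\\[2pt]
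\text{(b)}&[x_i,y_l]\text{ for }l\le e,\ i\le\min(l+1,s),&
t\bigl(e+\sigma e-\binom\sigma2\bigr),\\[2pt]
\text{(c)}&[x_i,y_l]\text{ for }l>e,\ i\le s,&s\binom t2,\\[2pt]
\text{(d)}&[x_i,x_j]\text{ for }i\le s,\ i<j\le d,&
t\bigl(\binom d2-\binom{d-s}2\bigr).
\end{array}
\]
Consider the ideal $M=\spann{x_1,\dots,x_d}\oplus I$. The data determine
$\ad x_i|_M$ for $i\le s$, by induction on $i$. Indeed, the only values not
recorded are the $[x_i,y_l]$ with $l\le e$ and $i>l+1$. In that case
$y_l=[x_j,x_k]$ with $j,k<i$, so $\ad y_l|_M$ is already known. The identities
in Lemma~\ref{lem:words}(1) can be read from (a)--(c), so the data determine
$\ad y_l|_M$ for every $l$. In particular they determine $C(L)$.

For $s<i<j\le d$ and $k\le s$, the element
\[
[[x_i,x_j],x_k]=[x_i,[x_j,x_k]]-[x_j,[x_i,x_k]]
\]
is now known. So $[x_i,x_j]$ is known modulo $C(L)$, and there are at most
$q^{t-c}$ choices for it. These choices fix the bracket on $M$. Taking $p$-th
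powers then gives $\ad x_j|_M$ for $j>d$. Thus $\ad x_i$ is known on all of $L$
for $i\le d$, and hence for all $i$. So $L$ is determined, and the total number
of free coordinates is at most
\[
\psi+n^2+\tfrac t2(3e+t)-c\binom{d-s}2\le\psi+2n^2-c\binom{d-s}2 .
\]

For~\eqref{eq:stab}, put $n'=d+e+t=n-m$, and note that $\psi$ increases with
$\sigma$ for $\sigma\le e$. If $e\ge d$, then
\[
\psi\le\tfrac d2\bigl((n'-d)^2-e^2\bigr)\le\tfrac d2\,n'(n'-2d)
\le\tfrac1{16}n'^3 .
\]
If $e\le d$, then $\psi\le\frac t2(d^2+e^2+et)$. For fixed $n'$ and $t$ this
bound is convex in $e$. It is at most $\frac2{27}n'^3$ at $e=0$, and at most
$\frac1{16}n'^3$ at $e=(n'-t)/2$. As $\frac2{27}-\frac1{16}>\frac1{100}$, both
cases give $\psi\le\frac2{27}n'^3-\frac1{100}en'^2$. Now use
$n'^3\le n^3-mn^2$ and $en'^2\ge en^2-2mn^2$.
\end{proof}

For the second step we need a theorem of Scharlau~\cite{Scharlau}: over any
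field, a finite-dimensional space with two alternating forms is the direct sum
of two subspaces that are totally isotropic for both forms. The pair of forms
is then given by a pair of rectangular matrices, which can be put in Kronecker
normal form. Such a normal form is specified by the types and sizes of its
blocks and the coefficients of some companion matrices. Hence there are at most
$q^{O(k)}$ congruence classes of pairs of alternating forms on $\Fq^k$.

Put $P(L)\coloneqq(Z(L)\cap D_2(L))^{[p]}$, where $Z(L)$ is the centre of $L$.

\begin{proposition}\label{prop:second}
For every $c\ge0$, there are at most $q^{\mu(n)+O_c(n)}$ isomorphism classes of
$p$-nilpotent algebras $L$ of dimension $n$ with $\dim D_2(L)/P(L)\le c$.
\end{proposition}

\begin{proof}
We may fix $d=\dim L/D_2(L)$ and $\dim P(L)$. We may also assume $n-d\ge2$,
since the other cases contribute $q^{O(n^2)}$ classes. Take generators
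$x_1,\dots,x_d$. Choose a basis $y_1,y_2,\dots$ of $D_2(L)$ modulo $P(L)$ in
which each member is $[x_i,b]$ or $b^{[p]}$, with $b$ a generator or an earlier
member. This can be done one member at a time. Indeed, if no such element lies
outside the span of $P(L)$, the generators and the members already chosen, then
that span is a restricted ideal containing the generators, so it is $L$. At
most $2c$ generators occur in these expressions. We number them so that they
are among $x_1,\dots,x_s$, where $s=\min(2c,d)$.

Write $P(L)$ as a direct sum of cyclic algebras and take a basis consisting of
the iterated $p$-th powers of their generators. There are at most $2^n$ types.
We now have a basis of $D_2(L)$, and we normalise $x_{s+1},\dots,x_d$ in two
steps. First, the first two coordinates of the bracket are a pair of
alternating forms on $\spann{x_{s+1},\dots,x_d}$. After a linear change of
basis, this pair is one of $q^{O(n)}$ fixed representatives. Second, as $F$ is
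perfect, we can add elements of $Z(L)\cap D_2(L)$ to the $x_j$ with $j>s$ so
that $x_j^{[p]}\in\spann{y_1,y_2,\dots}$. This does not change any bracket.

The $p$-th powers of the basis vectors, and the brackets $[x_i,y_l]$ with
$i\le s$, now have $O_c(n)$ free coordinates. The brackets $[x_i,x_j]$ have
\[
\binom d2(n-d)-2\binom{d-s}2=\binom d2(n-d-2)+O_c(n)
\]
free coordinates. Since $P(L)$ is central, these data determine $\ad x_i$ for
$i\le s$, then every $\ad y_l$, and so all of $L$. We conclude
by~\eqref{eq:mu}.
\end{proof}

\begin{theorem}\label{thm:count}
For every prime power $q$ we have
$\log_qf_q(n)=\frac2{27}n^3-\frac59n^2+O(n)$, with an absolute implied
constant.
\end{theorem}

\begin{proof}
We may assume that $n$ exceeds a large absolute constant. The lower bound
follows from Proposition~\ref{prop:lower} and~\eqref{eq:mu}.

For the upper bound fix $A$. If $A$ is commutative there is at most one $L$, so
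assume it is not. Call a family of algebras \emph{negligible} if it meets at
most $q^{\frac2{27}n^3-n^2}$ isomorphism classes. We apply
Proposition~\ref{prop:first}. If $e+m\ge300$, the whole family belonging to $A$
is negligible by~\eqref{eq:stab}. So let $e+m<300$, whence $s\le300$. If
$d\le n/2$, then $\psi\le\frac1{16}n^3+O(n^2)$ and the family is again
negligible. If $d>n/2$, then $\binom{d-s}2\ge n^2/10$, so the algebras with
$\dim\Phi/C(L)\ge30$ form a negligible family.

In the remaining algebras, $C=C(L)$ has codimension $c<330$ in $I$. It is
closed under the $p$-map. It centralises the restricted subalgebra generated by
$x_1,\dots,x_s$, which contains $I$. Hence
$[y^{[p]},v]=(\ad y)^{p-1}[y,v]=0$ for $y\in C$ and $v\in L$. So $C^{[p]}$ is
central in $L$, and $(C^{[p]})^{[p]}\subseteq P(L)$.

By Lemma~\ref{lem:words}, $\Phi=\sum_{i\le s}[x_i,I]+I^{[p]}$. Each $[x_i,I]$
has dimension at most $c$, and $\dim I'\le c^2$. By Jacobson's formula,
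$I^{[p]}$ lies in the span of $C^{[p]}$, $I'$ and $c$ further elements. Thus
$\dim\Phi/C^{[p]}\le sc+c^2+c$. The $p$-map sends $C/C^{[p]}$ onto
$C^{[p]}/(C^{[p]})^{[p]}$, so
\[
\dim D_2(L)/P(L)\le m+e+2(sc+c^2+c).
\]
This is bounded by an absolute constant, and Proposition~\ref{prop:second}
completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection*{What the enveloping algebra remembers}

For every admissible $\beta$, the quotient
$H_\beta/({H_\beta'}^{p}+\gamma_3(H_\beta))$ is $L_{d,1}$. So
Theorem~\ref{thm:darboux} says that $u(H_\beta)$ retains nothing of $\beta$
beyond the part that is visible in Usefi's quotient. On the positive side,
formula~\eqref{eq:hoch} shows that $u(L)$ always determines the sum
$\dim L'+\dim E(L)$. Each dimension gained by the derived subalgebra is a
dimension lost by the space of central extensions that admit a compatible
$p$-map.

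\subsection*{Prescribing both derived subalgebras}

Any two positive integers $a\le b$ occur as $\dim L'$ and $\dim H'$ for a pair
with $u(L)\cong u(H)$. Take a pair from Corollary~\ref{cor:derived} with derived
subalgebras of dimensions $1$ and $b-a+1$, add $a-1$ copies of $L_{2,1}$ to
both members, and use $u(L\oplus K)\cong u(L)\otimes u(K)$. We have not found
the least dimension in which a given pair $(a,b)$ occurs. Nor do we know the
least dimension in which infinitely many Lie algebras can share a restricted
enveloping algebra; over an infinite field, Lemma~\ref{lem:three} and
Corollary~\ref{cor:infinite} place it between four and seven.

\end{document}
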